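\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Lg}{{\mathfrak g}}
\newcommand{\Lh}{{\mathfrak h}}
\newcommand{\tk}{{\mathbf k}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Nilpotent orbits in graded Lie algebras]{Nilpotent orbits in graded Lie algebras and their duals in bad characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range of validity of Vinberg's finiteness theorem for a simple algebraic group in characteristic $p$. All homogeneous components of all $\bZ/m$-gradings of the Lie algebra have finitely many nilpotent orbits if and only if $p$ is good or $p$ does not divide $m$. For the dual of the Lie algebra there are exactly two further cases, type $B_2$ in characteristic $2$ and type $G_2$ in characteristic $3$. For inner gradings in the classical types and in type $G_2$ we decide finiteness grading by grading, both for the Lie algebra and for its dual.
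\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a simple algebraic group of adjoint type over an algebraically closed field $\tk$ of characteristic $p>0$, and let $E$ be its Lie algebra $\Lg$ or the dual space $\Lg^*$. A $\bZ/m$-grading is an action of the group scheme $\mu_m$ on $G$ by automorphisms; we do not require it to be faithful. It gives a decomposition $E=\bigoplus_{i\in\bZ/m}E_i$, and the identity component $G_0$ of the fixed point group acts on each $E_i$. An element of $E_i$ is called nilpotent if the closure of its $G_0$-orbit contains $0$. The classification of gradings by Kac coordinates extends to the case where $p$ divides $m$ (see \cite{Se,RLYG,KY}). This case arises naturally, since the modules $E_i$ occur as quotients in Moy--Prasad filtrations and as their duals \cite{RY}.

In characteristic $0$ the number of nilpotent orbits in $E_i$ is finite. This is due to Kostant and Rallis \cite{KR} for $m=2$ and to Vinberg \cite{V1} in general. Levy \cite{L} extended Vinberg's theory to good odd characteristic not dividing $m$. For $m=1$ finiteness holds in every characteristic; the last cases were settled by Holt and Spaltenstein \cite{HS} for $\Lg$ and by Xue \cite{X1,X2} for $\Lg^*$. On the other hand, Premet and Thomas \cite[Proposition 3.3.1]{PT} recently found a $\bZ/2$-grading in type $E_8$ in characteristic $2$ with infinitely many nilpotent orbits.

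This leaves the problem of deciding for which $G$, $p$ and $m$ Vinberg's theorem holds. We solve it in Theorem \ref{main}. For $\Lg$ it holds if and only if $p$ is good or $p\nmid m$. For $\Lg^*$ it holds in these cases, in type $B_2$ with $p=2$, in type $G_2$ with $p=3$, and in no other case. For good $p$, and for $p\nmid m$, the proof is Richardson's tangent space argument \cite{R1,R2}; what is new is the treatment of bad primes dividing $m$. The modules with infinitely many nilpotent orbits include $(\tk^2)^{\otimes4}$ for $p=2$, $(\tk^3)^{\otimes 3}$ and $\Lambda^3\tk^9$ for $p=3$, and $\tk^5\otimes\Lambda^2\tk^5$ for $p=5$, each under the evident product of special linear groups.

One can also ask the question for a single grading. We answer it for all inner gradings in the classical types (Theorem \ref{classical}) and in type $G_2$ (Proposition \ref{g2}). In the classical types the obstructions are five explicit families of dimension vectors. Finiteness for $\Lg_1$ neither implies nor follows from finiteness for $(\Lg^*)_1$, although the two modules have the same weights. We do not give such a list of individual gradings in types $F_4,E_6,E_7,E_8$ or for triality.

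Section \ref{sec-not} fixes notation. In Section \ref{sec-con} we treat the cases where $p$ is good or prime to $m$, and we reduce finiteness to the stability of nilpotent orbits under scalars. Section \ref{sec-pr} constructs infinite families for principal gradings, using the method of \cite{PT} and the torsion found by Springer \cite{Sp}. Section \ref{sec-cl} deals with types $B,C,D$ in characteristic $2$. In Section \ref{sec-main} we treat type $G_2$ and prove Theorem \ref{main}.

\section{Notation and background}\label{sec-not}

\subsection{Gradings and nilpotent elements}\label{ss-gr}
Let $\tilde G$ be a smooth affine group with reductive identity component $G$, for example the automorphism group of an adjoint group, and let $\theta:\mu_m\to\tilde G$ be a homomorphism. The identity component $G_0$ of the centralizer of $\theta$ in $G$ is smooth and reductive with Lie algebra $\Lg_0$ (see \cite[A.8]{CGP}). Every $\tilde G$-module $E$ is the direct sum of its weight spaces $E_i$ under $\mu_m$. By the Hilbert--Mumford criterion, $x\in E_i$ is nilpotent if and only if it has only positive weights for some cocharacter of $G_0$. Following \cite{K}, we call $E_i$ \emph{visible} if it has finitely many nilpotent $G_0$-orbits.

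We use the following result (see \cite{H,HS} for the Lie algebra and \cite{X1,X2} for the dual).

\smallskip
(a) \emph{A connected reductive group $H$ has finitely many nilpotent orbits on its Lie algebra $\Lh$ and on $\Lh^*$, in any characteristic.}

\subsection{Inner gradings}\label{ss-inner}
Let $G$ be connected reductive with maximal torus $T$ and root system $R$. A homomorphism $\eta:\bZ R\to\bZ/m$ defines a grading, which we call \emph{inner}. Every homomorphism from $\mu_m$ to the adjoint group of $G$ is conjugate to one of this form \cite{Se,KY}. In particular all gradings in types $B$, $C$ and $G_2$ are inner. When $p=2$ the same holds in type $D$ apart from triality, because the component group of $\mu_m$ has odd order.

Put $R_i=R\cap\eta^{-1}(i)$, and let $E$ be $\Lg$ or $\Lg^*$. The group $G_0$ is generated by $T$ and the root subgroups for $R_0$. For $i\neq0$, the space $E_i$ is the sum of the weight spaces $E_\alpha$ with $\alpha\in R_i$, and its orbits do not change under central isogenies. We record two observations.

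\smallskip
(a) Let $i\neq0$ have order $m'$ in $\bZ/m$. Then $R'=R\cap\eta^{-1}(\bZ i)$ is the root system of a reductive subgroup of $G$ containing $T$. This subgroup is graded by $\bZ i\cong\bZ/m'$, and $E_i$ is the component of degree $1$ of its Lie algebra or of the dual. This component is visible if and only if the corresponding components for all simple factors are visible.

\smallskip
(b) Suppose that $R$ is irreducible and that $p$ is not the ratio of the squared lengths of long and short roots. Then $\Lg_i\cong(\Lg^*)_i$ for $i\ne0$, since the reduced Killing form pairs $\Lg_i$ and $\Lg_{-i}$ perfectly.

\subsection{The classical groups in characteristic $2$}\label{ss-models}
Suppose that $p=2$. In type $C$ we use $Sp(V)$, with symplectic form $\beta$. In types $B$ and $D$ we use $SO(V)$, with quadratic form $Q$ and polar form $\beta$; in type $B$ the radical of $\beta$ is a line. Write $\Gamma^2V$ for the space of symmetric tensors and $S^2V$ for the symmetric square. These are the spaces of symmetric bilinear forms and of quadratic forms on $V^*$. Then (compare \cite[2.2]{X2})
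$$\mathfrak{sp}(V)\cong\Gamma^2V,\qquad \mathfrak{sp}(V)^*\cong S^2V,\qquad \mathfrak{so}(V)\cong\Lambda^2V,\qquad\mathfrak{so}(V)^*\cong\Lambda^2V^*.$$

\section{Finiteness criteria}\label{sec-con}

\subsection{}
The next lemma is the tangent space argument of \cite{R1,R2,V1}, in the setting of \ref{ss-gr}.

\begin{lemma}\label{rich}
Let $O$ be a $G$-orbit in a $\tilde G$-module $E$. Suppose that $p\nmid m$, or that $T_xO=\Lg x$ for $x\in O$. Then $O\cap E_i$ is a finite union of $G_0$-orbits.
\end{lemma}
\begin{proof}
If $G_0$ acts on a variety $X$ and $T_yX=\Lg_0y$ for all $y\in X$, then all orbits are open, so there are finitely many. Under the second hypothesis this applies to $X=O\cap E_i$, since $T_xX\subset\Lg x\cap E_i=\Lg_0x$.

Suppose that $p\nmid m$ and let $x\in O\cap E_i$. Put $s=\theta(\zeta)$, where $\zeta$ is a primitive $m$th root of unity. Then $s$ normalizes the reduced stabilizer $Z$ of $x$ in $G$, so it acts on $Y=G/Z$. The bijection $Y\to O$ maps $Y^s$ onto $O\cap E_i$. For $y\in Y^s$ the surjection $\Lg\to T_yY$ is $s$-equivariant. Hence $T_y(Y^s)\subset(T_yY)^s=\Lg_0y$, and we can take $X=Y^s$.
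\end{proof}

\begin{proposition}\label{good}
Let $G$ be simple and adjoint, and let $E$ be $\Lg$ or $\Lg^*$. If $p$ is good or $p\nmid m$, then $E_i$ is visible for every $\bZ/m$-grading and every $i$.
\end{proposition}
\begin{proof}
By \ref{ss-gr} (a), the nilpotent elements of $E_i$ lie in finitely many $G$-orbits. Lemma \ref{rich} applies to these orbits if $p\nmid m$. It also applies if $p$ is good and $G$ is not of type $A$, since then $\Lg\cong\Lg^*$ and the nilpotent orbits are separable (see \cite[Section 2]{J}).

Let $G=PGL_n$. Its automorphism group acts on $\mathfrak{gl}_n$, where all $G$-orbits are separable, so $(\mathfrak{gl}_n)_i$ is visible. Now $\Lg^*=\mathfrak{sl}_n$ is a submodule of $\mathfrak{gl}_n$ and $\Lg$ is a quotient. An element of $\Lg_i$ with positive weights for a cocharacter of $G_0$ lifts to such an element of $(\mathfrak{gl}_n)_i$. This proves both cases.
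\end{proof}

\subsection{}
For the rest of this section $G$ is connected reductive, the grading is inner, $m\geq2$, and $E$ is $\Lg$ or $\Lg^*$. Call $x\in E_1$ \emph{conical} if $\tk^*x\subset G_0x$. For $x\neq0$ let $N_x$ be the reduced stabilizer of the line $\tk x$ in $G_0$. Then $x$ is conical if and only if $G_0x$ contains infinitely many multiples of $x$. This holds if and only if one, and hence every, maximal torus of $N_x$ acts nontrivially on $\tk x$.

\begin{proposition}\label{conical}
The module $E_1$ is visible if and only if all its nilpotent elements are conical.
\end{proposition}
\begin{proof}
If $E_1$ is visible and $x\neq 0$ is nilpotent, then infinitely many multiples of $x$ lie in one orbit, so $x$ is conical.

For the converse we pass to $\bZ$-graded subalgebras, as in \cite{V2}. A nonzero conical orbit contains an element $x$ with $\lambda(t)x=t^nx$ for some cocharacter $\lambda$ of $T$ and some $n>0$. Let $H\supset T$ be the reductive subgroup with root system
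$$\{\alpha\in R\mid(\eta(\alpha),\la\alpha,\lambda\ra)\in\bZ\cdot(1,n)\}.$$
The $\lambda$-weight space $F$ of weight $n$ in $E_1$ is also the $\lambda$-weight space of weight $n$ in $\Lh$ or $\Lh^*$, and $Z_H(\lambda)\subset G_0$. Restrict $\lambda$ to $\mu_q$ for a large prime $q\neq p$. By \ref{ss-gr} (a) and Lemma \ref{rich}, the group $Z_H(\lambda)$ has finitely many orbits on $F$. As $F$ is a sum of spaces $E_\alpha$, only finitely many $F$ occur.
\end{proof}

\begin{lemma}\label{levi}
Let $L\supset T$ be a Levi subgroup of $G$, graded by the restriction of $\eta$. If $E_1$ is visible, then so is the corresponding module for $L$.
\end{lemma}
\begin{proof}
Let $S$ be the connected centre of $L$. The module in question is $E_1^S$, with the action of $L_0=Z_{G_0}(S)$. A nonzero nilpotent $x\in E_1^S$ is conical for $G_0$. A maximal torus of $N_x$ containing $S$ lies in $L_0$, so $x$ is conical for $L_0$. Now apply Proposition \ref{conical} to $L$.
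\end{proof}

\section{Principal gradings}\label{sec-pr}
In this section $G$ is simple, $m\geq2$, and $E$ is $\Lg$ or $\Lg^*$. Fix a Borel subgroup $B\supset T$. The \emph{principal} $\bZ/m$-grading is given by the height modulo $m$.

\subsection{}
For $j>0$ let $E(j)$ be the sum of the $E_\alpha$ with $\alpha$ of height $j$, and define $\Lg(j)$ in the same way. Fix $e\in E(1)$ with a nonzero component for every simple root. The proof of the next lemma follows the one given in \cite[Proposition 3.3.1]{PT} for $E_8$ with $p=m=2$.

\begin{lemma}\label{coker}
If $\Lg(m)e\neq E(m+1)$, then $E_1$ is not visible for the principal $\bZ/m$-grading.
\end{lemma}
\begin{proof}
Choose $y\in E(m+1)$ outside $\Lg(m)e$. The element $x=e+y$ of $E_1$ is nilpotent. Suppose that $gx=cx$ with $g\in G_0$ and $c\in\tk^*$. Write $g=bn_wb'$ with $b,b'\in B$, so that $n_w(b'x)=cb^{-1}x$. All simple roots occur in $b'x$, and only positive roots occur in $b^{-1}x$. Hence $w=1$.

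Thus $g=tu$, where $t\in T$ and $u$ is a product of root elements of positive heights divisible by $m$. The component of $ux$ of height $1$ is $e$, so $\alpha(t)=c$ for all simple $\alpha$. Its component of height $m+1$ is $y+ae$ for some $a\in\Lg(m)$. Therefore $c^{m+1}(y+ae)=cy$, which forces $c^m=1$. So $x$ is not conical, and Proposition \ref{conical} applies.
\end{proof}

\begin{proposition}\label{principal}
For the principal $\bZ/m$-grading, $E_1$ is not visible in the following cases:
\begin{enumerate}
\item[(a)] $p=2$, $m=2l$, and $(R,E)$ is $(C_{l+1},\Lg)$, $(C_{m+1},\Lg^*)$, $(D_{m+2},\Lg)$ or $(B_m,\Lg)$;
\item[(b)] $m=p$, $E=\Lg$, and $(R,p)$ is $(G_2,2)$, $(G_2,3)$, $(F_4,3)$, $(E_6,3)$ or $(E_8,5)$.
\end{enumerate}
\end{proposition}
In \ref{ss-a} and \ref{ss-b} we exhibit a nonzero linear form on $E(m+1)$ that vanishes on $\Lg(m)e$. The proposition then follows from Lemma \ref{coker}. For $E=\Lg$ these cokernels go back to Springer \cite{Sp}.

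\subsection{}\label{ss-a}
We prove (a). In type $C_{l+1}$ the only root of height $m+1$ is the highest root, and the structure constant leading to it from height $m$ is $\pm2$. So $[\Lg(m),e]=0$.

In the other cases we index a weight basis $(v_j)$ of $V$ by height. We check that each root vector of height $m$ is sent either to zero or to a sum of two basis vectors of $E(m+1)$. The sum of the coordinates is then the required form.

In type $B_m$ we have $|j|\leq m$. The operator $e$ kills $v_0$ and $v_m$ and sends each other $v_j$ to $v_{j+1}$. The space $\Lg(m)$ has basis $v_i\wedge v_j$ with $0\leq i<j$ and $i+j=m$; note that $j-i\geq2$. For $i=0$ this vector is killed by $e$. For $i>0$ it is sent to $v_{i+1}\wedge v_j+v_i\wedge v_{j+1}$.

In type $D_{m+2}$ we have $|j|\leq m+1$, with a second vector $v_0'$ of height $0$. Here $ev_{-1}=v_0+v_0'$ and $ev_0=ev_0'=v_1$. The vector $v_{-1}\wedge v_{m+1}$ is sent to $v_0\wedge v_{m+1}+v_0'\wedge v_{m+1}$. Every other basis vector $v_i\wedge v_j$ of $\Lg(m)$ is sent to $v_{i+1}\wedge v_j+v_i\wedge v_{j+1}$, and likewise with $v_0'$ in place of $v_0$.

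In type $C_{m+1}$ we have $j\in\frac12+\bZ$ and $|j|\leq m+\frac12$. Take $e=\sum v_iv_j\in S^2V$, summed over $i\leq j$ with $i+j=1$. The space $\Lg(m)$ has basis $X_{ij}$ with $-\frac12\leq i<j$ and $i+j=m$. Here $X_{ij}$ sends $v_{-i}$ to $v_j$, sends $v_{-j}$ to $v_i$, and kills the other basis vectors. For $i=-\frac12$ we get $X_{ij}e=2v_{1/2}v_j=0$. Otherwise $X_{ij}e=v_{i+1}v_j+v_iv_{j+1}$.

\subsection{}\label{ss-b}
We prove (b). We use Lusztig's canonical Chevalley basis, as described in \cite{G}. It has simple root vectors $e_i$ and root vectors $X_\alpha$ with the following property: if $\alpha+\alpha_i$ is a root, then $[e_i,X_\alpha]=(n+1)X_{\alpha+\alpha_i}$, where $n$ is maximal such that $\alpha-n\alpha_i$ is a root. Take $e=\sum e_i$. We number the simple roots as in Bourbaki and denote $X_\alpha$ by the list of the simple roots in $\alpha$, with repetitions. Thus $233$ stands for $X_{\alpha_2+2\alpha_3}$.

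In type $G_2$, the map $\operatorname{ad}e$ sends $12$ to $2\cdot112$ and $112$ to $3\cdot1112$. This settles both primes.

In type $F_4$, the map from height $3$ to height $4$ is
$$123\mapsto2\cdot1233+1234,\qquad 233\mapsto1233+2334,\qquad234\mapsto1234+2334.$$
For $p=3$ its image is killed by the form with values $1,1,-1$ on $1233$, $1234$, $2334$.

In type $E_6$, the map from height $3$ to height $4$ is
\begin{gather*}
134\mapsto1234+1345,\qquad234\mapsto1234+2345,\qquad245\mapsto2345+2456,\\
345\mapsto1345+2345+3456,\qquad456\mapsto2456+3456.
\end{gather*}
For $p=3$ take the value $-1$ on $1234$ and $2456$, and the value $1$ on the other three vectors.

In type $E_8$, the map from height $5$ to height $6$ is
\begin{align*}
12345&\mapsto123445+123456,&23456&\mapsto123456+234456+234567,\\
23445&\mapsto123445+234456,&34567&\mapsto134567+234567+345678,\\
13456&\mapsto123456+134567,&45678&\mapsto245678+345678,\\
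24567&\mapsto234567+245678.
\end{align*}
For $p=5$ take the values $1,-1,-1,1,2,-2,2$ on
$$123445,\quad123456,\quad234456,\quad134567,\quad234567,\quad245678,\quad345678.$$
This proves Proposition \ref{principal}.

\section{Nilpotent orbits in types $B$, $C$, $D$ in characteristic $2$}\label{sec-cl}
Throughout this section $p=2$, $m=2l$, the group $G$ is $SO(V)$ or $Sp(V)$, and the grading is inner. By Proposition \ref{good} and \ref{ss-inner} (a), the case $i=1$ treated here decides visibility for all inner gradings of classical groups.

\subsection{}\label{ss-dim}
Lift $\eta$ to a homomorphism $\bZ R\to\bZ$ and extend it linearly to the weights of $V$. The values on these weights lie all in $\bZ$ or all in $\frac12+\bZ$. We call the grading \emph{integral} or \emph{half-integral} accordingly; in type $B$ it is integral. We obtain $V=\bigoplus V_j$, with $j$ taken modulo $m$. The dimension vector is
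$$\ba=(\dim V_0,\dim V_1,\dots,\dim V_l)\quad\text{or}\quad\ba=(\dim V_{1/2},\dim V_{3/2},\dots,\dim V_{l-1/2}),$$
respectively. In the integral case $\dim V_l$ is even, and $\dim V_0$ is odd exactly in type $B$.

Let $\bar\ba$ be $\ba$ read backwards. In types $C$ and $D$, adding $l$ to all degrees in $V$ preserves $\eta$ and replaces $\ba$ by $\bar\ba$. We compare vectors entry by entry. A pattern such as $(4,3,2,\dots,2)$ is cut off at the length of $\ba$.

\begin{theorem}\label{classical}
The module $E_1$ has infinitely many nilpotent orbits if and only if one of the following holds:
\begin{enumerate}
\item[(i)] type $C$, half-integral, $E=\Lg$, and $\ba$ or $\bar\ba$ is $\geq(2,1,\dots,1)$;
\item[(ii)] type $C$, half-integral, $E=\Lg^*$, and $\ba$ or $\bar\ba$ is $\geq(3,2,\dots,2)$;
\item[(iii)] type $D$, integral, $E=\Lg$ or $\Lg^*$, and $\ba$ or $\bar\ba$ is $\geq(4,3,2,\dots,2)$;
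\item[(iv)] type $B$, $E=\Lg$, and $\ba\geq(3,2,\dots,2)$;
\item[(v)] type $B$, $E=\Lg^*$, and either $l\geq2$ and $\ba\geq(3,2,1,\dots,1)$, or $l=1$ and $\ba\geq(3,4)$.
\end{enumerate}
\end{theorem}
For example, in type $B$ only $(\Lg^*)_1$ is visible when $\ba=(3,2)$, and only $\Lg_1$ is visible when $\ba=(3,2,1,2)$. The proof occupies \ref{ss-chain}--\ref{ss-r2}.

\subsection{}\label{ss-chain}
By \ref{ss-models}, an element $x\in E_1$ has the following description.

In the integral case $x$ is a chain of linear maps
$$W_0\xrightarrow{x_0}W_1\xrightarrow{x_1}\cdots\xrightarrow{x_{N-1}}W_N,\qquad N=l.$$
Here $W_j=V_j$, except that $W_0=V_0^*$ in type $B$ with $E=\Lg$. The group $G_0$ is $SO(V_0)\times\prod_{0<j<l}GL(V_j)\times SO(V_l)$, with $Sp$ in place of $SO$ in type $C$.

In the half-integral case $x$ consists of such a chain, with $N=l-1$ and $W_j=V_{j+1/2}$, together with a form $f$ on $W_0^*$ and a form $f'$ on $W_N$. These forms are alternating in type $D$. In type $C$ they are symmetric bilinear for $E=\Lg$ and quadratic for $E=\Lg^*$. The group $G_0$ is $\prod_jGL(W_j)$.

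In both cases we write $\pi:W_0\to W_N$ for the composite of the chain.

\subsection{}
We show that $E_1$ is not visible in cases (i)--(v). By Lemma \ref{levi} we may remove hyperbolic planes spanned by weight vectors from $V$. So it is enough to treat the smallest dimension vector in each case. In (i)--(iv) this is, up to reversal, the dimension vector of the principal grading in type $C_{l+1}$, $C_{m+1}$, $D_{m+2}$, $B_m$ respectively. These cases follow from Proposition \ref{principal} (a) and \ref{ss-inner} (b).

In case (v) the smallest vector is $(3,2,1,\dots,1,2)$ if $l\geq2$, and $(3,4)$ if $l=1$. Choose coordinates on $V_0$ with $Q=\xi_+\xi_-+\xi_0^2$. Choose nonzero $y_j\in V_j$ for $1\leq j\leq l$ with $Q(y_l)=1$, and choose $z\in V_1$ independent of $y_1$. If $l=1$ we take $z$ to be a singular vector of a hyperbolic plane orthogonal to $y_1$. Define $x$ by
$$x_0=\xi_-\otimes y_1+(\xi_++\xi_0)\otimes z,\qquad x_j(y_j)=y_{j+1}\quad(1\leq j<l),$$
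and by $x_1(z)=0$ if $l\geq2$. There is a cocharacter of $G_0$ for which $\xi_-,\xi_0,\xi_+,y_j,z$ have weights $l,0,-l,j-l,l+1$. All weights of $x$ are then positive, so $x$ is nilpotent.

The kernel of $x_0$ is spanned by a vector $w$ with $Q(w)=1$ and $\beta(w,\cdot)=\xi_-$. Moreover $Q\circ\pi=\xi_-^2$. Suppose that $gx=cx$ with $g\in G_0$. Then $g$ preserves $\tk w$. Since $Q(w)=1$ and $p=2$, it fixes $w$, and hence it fixes $\xi_-^2$. But $g$ multiplies $Q\circ\pi$ by $c^{m}$. Thus $c^m=1$, and $x$ is not conical.

\subsection{}
We turn to the converse. Suppose first that the grading is integral of type $C$ or half-integral of type $D$. By \ref{ss-chain}, the pair $(G_0,E_1)$ is then obtained from the $Sp(V,\beta)$-module
$$\Lambda^2V^*=\{X\in\operatorname{End}V\mid\beta(Xv,v)=0\text{ for all }v\}$$
by taking a weight space for a homomorphism $\mu_{2m}\to Sp(V,\beta)$. By Lemma \ref{rich} it suffices to show that the nilpotent operators in this module form finitely many orbits and have smooth stabilizers. We include the argument (compare \cite{H}).

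Let $X$ be such an operator, and let $C$ be its centralizer in $GL(V)$, a smooth group. Let $\mathcal A$ be the space of bilinear forms $\gamma$ with $\gamma(X^nv,v)=0$ for all $v$ and all $n\geq0$. These forms are alternating and satisfy $\gamma(Xu,v)=\gamma(u,Xv)$, and $\beta\in\mathcal A$. The image of the differential of the orbit map $C\to\mathcal A$ at $\beta$ consists of the forms $\delta(u,v)-\delta(v,u)$ with $\delta(Xu,v)=\delta(u,Xv)$.

Write $V$ as a direct sum of cyclic $\tk[X]$-modules. Any $\gamma\in\mathcal A$ vanishes on each summand, so it arises in this way from its strictly upper triangular part $\delta$. Thus the orbit map is smooth. Its fibre over $\beta$, which is the stabilizer of $X$ in $Sp(V,\beta)$, is therefore smooth. The same argument shows that every nondegenerate form in $\mathcal A$ has an open $C$-orbit, so all of them are conjugate. Hence the orbit of $X$ is determined by its Jordan type, as required.

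\subsection{}\label{ss-ends}
From now on the grading is half-integral of type $C$ or integral of type $B$ or $D$. Let $x\in E_1$ be nilpotent. We shall show that $x$ is conical unless one of (i)--(v) holds.

Put $M=W_0^*$ and $M'=W_N$. These spaces carry forms $f$ and $f'$. In type $C$ they are components of $x$, and in types $B$ and $D$ they are the restrictions of $Q$. The one exception is type $B$ with $E=\Lg^*$, where $M=V_0^*$ has no form; there an isometry of $M$ means an element of $O(V_0)$.

The images of the transposed maps $W_j^*\to M$ for $j>0$ form a flag in $M$. The images of the maps $W_j\to M'$ for $j<N$ form a flag in $M'$. We regard $\pi$ as an element of $M\otimes M'$ and denote its rank by $r$. Then $\pi$ is a nondegenerate element of $I\otimes I'$ for unique $r$-dimensional subspaces $I\subset M$ and $I'\subset M'$. All members of the two flags contain $I$ and $I'$ respectively.

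\begin{lemma}\label{scale}
Suppose that for every $c\in\tk^*$ there are isometries $g$ of $M$ and $g'$ of $M'$ that preserve the flags and satisfy $(g\otimes g')\pi=c\pi$. Then $x$ is conical.
\end{lemma}
\begin{proof}
Decompose the chain into interval representations $[i,j]$. There are surjections $[0,j]\to[0,j']$ for $j'\leq j$ and injections $[i,N]\to[i',N]$ for $i'\leq i$. It follows that the endomorphism algebra of the chain maps onto the algebra of pairs in $\operatorname{End}W_0\times\operatorname{End}W_N$ that commute with $\pi$ and preserve the kernels of all $W_0\to W_j$ and the images of all $W_j\to W_N$. Units lift along surjections of finite-dimensional algebras. So the pair $(g,c^{-1}g')$ is induced by an automorphism of the chain.

Choose $d$ with $d^l=c$, and compose this automorphism with the map acting by $d^j$ on each $V_j$ in the chain. The result sends $x$ to $dx$. It lies in $G_0$ in the half-integral case. In the integral case it lies in $O(V_0)\times\prod GL(V_j)\times O(V_l)$, which contains $G_0$ with finite index. Hence $G_0x$ contains $dx$ for infinitely many $d$.
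\end{proof}

In particular $x$ is conical if $r=0$. We need two further facts.

\smallskip
(a) \emph{Let $q$ be any quadratic form on a space $U$, and let $v\neq0$ satisfy $q(v)=0$. Given a flag of subspaces containing $v$ and $c\in\tk^*$, there is an isometry that preserves the flag and sends $v$ to $cv$.}
\smallskip

If $v$ lies in the radical of the polar form, multiply $v$ by $c$ and fix a complement. Otherwise add $U$ to the flag and take its smallest member not orthogonal to $v$. This member contains a vector $w$ such that $v,w$ is a hyperbolic pair. The map acting by $c$ on $v$, by $c^{-1}$ on $w$ and trivially on their orthogonal complement has the required properties.

\smallskip
For a nonzero vector $v$ in a graded space, let $d(v)$ be the smallest degree occurring in $v$.

\smallskip
(b) \emph{There are gradings of $M$ and $M'$ for which the forms have only nonnegative weights, and an expression $\pi=\sum_{s=1}^rv_s\otimes v_s'$ with $d(v_s)+d(v_s')>0$ for all $s$.}
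\smallskip

Take the gradings given by a cocharacter of $G_0$ for which $x$ has only positive weights. In the half-integral case add $\frac12$ to all degrees in $M$. The forms then have nonnegative weights and $\pi$ has positive weights. Choose a basis $(v_s)$ of $I$ whose lowest components are linearly independent, and write $\pi=\sum v_s\otimes v_s'$. The lowest terms of this sum cannot cancel, which proves (b).

Note that a form with nonnegative weights vanishes on $v$ if $d(v)>0$. Its polar form vanishes on $(u,v)$ if $d(u)+d(v)>0$.

\subsection{}\label{ss-r1}
Assume that none of (i)--(v) holds and that $r=1$. Write $\pi=v\otimes v'$. By \ref{ss-ends} (b), one of the two vectors has only positive weights. By Lemma \ref{scale} it is enough to multiply this vector by an arbitrary $c$, using an isometry that preserves the flag.

If its space carries a quadratic form, the vector is singular and \ref{ss-ends} (a) applies.

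If its space carries a symmetric bilinear form, then $E=\Lg$ in type $C$. As (i) fails, the space is a line. The form vanishes on it, so we can use a scalar.

In the remaining case the type is $B$, $E=\Lg^*$, and the vector is $v\in V_0^*$. Then $v=\beta(w,\cdot)$ for a vector $w\in V_0$ with only positive weights. In particular $Q(w)=0$ and $\dim V_0\geq3$. As (v) fails, $l=1$ or $\dim V_1=1$, so the flag in $M$ consists of $I$ alone. By \ref{ss-ends} (a) there is an isometry sending $w$ to $cw$, and it sends $v$ to $cv$.

\subsection{}\label{ss-r2}
Finally assume that none of (i)--(v) holds and that $r\geq2$. Then all entries of $\ba$ are at least $2$. This leaves three possibilities:
\begin{enumerate}
\item type $C$, $E=\Lg^*$, and $\dim M=\dim M'=2$;
\item type $D$, and $\min(\dim V_0,\dim V_1)=\min(\dim V_{l-1},\dim V_l)=2$;
\item type $B$, $E=\Lg^*$, $l=1$, and $\dim V_1=2$.
\end{enumerate}
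In each of them $r=2$, and the flags have no members other than $I$ and $I'$.

Consider (1) and (2). Isometries of $I$ and $I'$ extend to $M$ and $M'$, trivially in (1) and by Witt's theorem in (2). So we may work inside $I$ and $I'$. In \ref{ss-ends} (b) we may assume by symmetry that $d(v_1)+d(v_2)>0$. Then the polar form of $f$ vanishes on $I$, so $f|_I=\varphi^2$ for some $\varphi\in I^*$. If $\varphi=0$, take $g=c$ and $g'=1$.

Otherwise put
$$w=(\varphi\otimes1)\pi=\varphi(v_1)v_1'+\varphi(v_2)v_2'\neq0.$$
If $\varphi(v_s)\neq0$, then $d(v_s)\leq0$ and hence $d(v_s')>0$. Thus $d(w)>0$ and $f'(w)=0$. By \ref{ss-ends} (a) there is an isometry $g'$ of $I'$ with $g'w=cw$. Let $g\in GL(I)$ be the unique element with $(g\otimes g')\pi=c\pi$. Applying $\varphi\otimes g'^{-1}$ gives $(\varphi g\otimes1)\pi=w$. So $\varphi g=\varphi$, and $g$ is an isometry. By Lemma \ref{scale}, $x$ is conical.

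Consider (3). Write $x=\varphi_+\otimes y_++\varphi_-\otimes y_-$, where $y_+,y_-$ is a hyperbolic basis of $V_1$ and $\varphi_\pm\in V_0^*$ are linearly independent. Take a cocharacter for which $x$ has positive weights. The vectors $y_\pm$ are homogeneous of opposite weights, so $d(\varphi_+)+d(\varphi_-)>0$. We may assume that $d(\varphi_+)>0$. Then $\varphi_+=\beta(w,\cdot)$ with $d(w)=d(\varphi_+)$, and therefore $Q(w)=0$ and $\varphi_-(w)=0$.

Choose $w'$ with $\varphi_+(w')=1$ and $\varphi_-(w')=0$. Adding a multiple of $w$, we can make $w'$ singular. The isometry acting by $c^2$ on $w$, by $c^{-2}$ on $w'$ and trivially on their orthogonal complement multiplies $\varphi_+$ by $c^2$ and fixes $\varphi_-$. Together with $y_\pm\mapsto c^{\mp1}y_\pm$ it sends $x$ to $cx$. So $x$ is conical. By Proposition \ref{conical}, the proof of Theorem \ref{classical} is complete.

\subsection{}
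The number of parameters of nilpotent orbits is unbounded, even for $m=2$. Let $V=\tk[t]/(t^{2n})$, graded by parity, and let $u=1+\sum c_jt^{2j}$, summed over the odd $j<n$. Define $\beta(a,b)$ to be the coefficient of $t^{2n-1}$ in $uab$. This form is symplectic, and multiplication by $t$ is a nilpotent element of $\mathfrak{sp}(V)_1$ for the half-integral grading with $\ba=(n)$. Two choices $u,u'$ give the same orbit only if $u'=ug^2$ for some $g\in\tk[t^2]$. Comparing the terms of degree divisible by $4$ gives $g^2=1$. We obtain $\lfloor n/2\rfloor$ independent parameters.

\section{Type $G_2$ and the finiteness theorem}\label{sec-main}

\subsection{}
We first settle the individual gradings in type $G_2$.

\begin{proposition}\label{g2}
Let $G$ be of type $G_2$ and let $m\geq2$. The module $E_1$ fails to be visible if and only if the grading is conjugate to the principal one and either $m=p=2$, or $m=p=3$ and $E=\Lg$.
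\end{proposition}
\begin{proof}
The listed modules are not visible by Proposition \ref{principal} (b) and \ref{ss-inner} (b). For the converse we may assume that $R_1\neq\emptyset$, so that $\eta$ is surjective. We use Proposition \ref{conical}, and the fact that an element supported on linearly independent roots is conical.

Suppose that $R_0=\emptyset$. Then distinct roots in $R_1$ have nonpositive inner product. The support of a nilpotent element lies in an open half-plane, so it is linearly independent.

Suppose that $R_0$ has rank $2$. If it is of type $A_2$, then $m=3$ and $E_1$ is a $3$-dimensional module for $SL_3$ with two orbits. Otherwise $m=2$ and the grading is conjugate to the principal one; it is visible for $p\neq2$ by Proposition \ref{good}.

Suppose that $R_0=\{\pm\gamma\}$. Call the image of a root in $\bZ R/\bZ\gamma\cong\bZ$ its level. The levels occurring in $E_1$ lie in one invertible residue class modulo $m$, and no nonzero level is divisible by $m$. If only one level occurs, the centre of $G_0$ shows that all elements are conical.

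If $\gamma$ is long, the levels $\pm1,\pm2,\pm3$ have dimensions $2,1,2$, and $m\geq4$. At most two levels occur, and they are not opposite. Under $SL_2$, every element of $E_1$ is conjugate to one with at most one root in each level. It is therefore conical.

If $\gamma$ is short, the levels $\pm1,\pm2$ have dimensions $4,1$. Two levels occur only if $m=3$, and up to sign they are $1$ and $-2$. This grading is conjugate to the principal one. By Proposition \ref{good} only the case $p=3$, $E=\Lg^*$ remains. Each $4$-dimensional level of $\Lg$ is generated under $SL_2$ by a long root vector, so it is a Weyl module and its dual is the space of binary cubic forms. Thus an element of $E_1$ is a pair $(F,z)$ consisting of a binary cubic and a scalar. It is conical if $z=0$. If it is nilpotent and $z\neq0$, then the invariant $\operatorname{disc}(F)z^2$ vanishes, so $F$ is conjugate to a multiple of $X^3$ or $X^2Y$. The element is then supported on linearly independent roots.
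\end{proof}

\subsection{}
We can now determine when Vinberg's theorem holds.

\begin{theorem}\label{main}
Let $G$ be a simple adjoint group in characteristic $p>0$, and let $m\geq1$.
\begin{enumerate}
\item[(a)] The module $\Lg_i$ has finitely many nilpotent orbits for all $\bZ/m$-gradings and all $i$ if and only if $p$ is good for $G$ or $p\nmid m$.
\item[(b)] The module $(\Lg^*)_i$ has finitely many nilpotent orbits for all $\bZ/m$-gradings and all $i$ if and only if $p$ is good for $G$, or $p\nmid m$, or $(R,p)$ is $(B_2,2)$ or $(G_2,3)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Finiteness for good $p$ and for $p\nmid m$ is Proposition \ref{good}. Let $(R,p)$ be $(B_2,2)$ or $(G_2,3)$, and let $E=\Lg^*$. All gradings are inner, and $E_0=\Lg_0^*$ is visible by \ref{ss-gr} (a). For $i\neq0$ we apply \ref{ss-inner} (a). If $R'\neq R$, then all components of $R'$ are of type $A$ and Proposition \ref{good} applies. If $R'=R$, we are reduced to $i=1$. For $G_2$ we use Proposition \ref{g2}. For $B_2$ we use Proposition \ref{good} or Theorem \ref{classical}, noting that case (v) requires $\dim V\geq7$.

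Conversely, suppose that $p$ is bad and divides $m$, and that we are not in one of the two additional cases of (b). By the inclusion $\bZ/p\subset\bZ/m$, a $\bZ/p$-grading is also a $\bZ/m$-grading. So it suffices to find an inner $\bZ/p$-grading with $E_1$ not visible. An inner grading of a Levi subgroup extends to $G$, because its root lattice is a direct summand of $\bZ R$. By Lemma \ref{levi} it is then enough to find such a grading on a Levi subgroup. We use the following ones.

\medskip
\begin{center}
\begin{tabular}{c l c c}
\hline
$p$&Type of $G$&Levi for $\Lg$&Levi for $\Lg^*$\\
\hline
$2$&$B_2$&$B_2$&--\\
$2$&$B_n$ $(n\geq3)$, $F_4$&$B_2$&$B_3$\\
$2$&$C_n$ $(n\geq3)$&$B_2$&$C_3$\\
$2$&$D_n$ $(n\geq4)$, $E_6$, $E_7$, $E_8$&$D_4$&$D_4$\\
$2$&$G_2$&$G_2$&$G_2$\\
$3$&$G_2$&$G_2$&--\\
$3$&$F_4$&$F_4$&$F_4$\\
$3$&$E_6$, $E_7$, $E_8$&$E_6$&$E_6$\\
$5$&$E_8$&$E_8$&$E_8$\\
\hline
\end{tabular}
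\end{center}
\medskip

For $B_3$ we take the grading with $\ba=(3,4)$ in Theorem \ref{classical} (v). For every other entry we take the principal $\bZ/p$-grading, for which $E_1$ is not visible by Proposition \ref{principal} and \ref{ss-inner} (b).
\end{proof}

The four modules named in the introduction come from the principal gradings with $(R,m)=(D_4,2)$, $(E_6,3)$, $(E_8,3)$ and $(E_8,5)$ (see \cite{RLYG}).

\end{document}
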